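# The Chern–Simons–Dirac system in the full subcritical range, and the Chern–Simons–Higgs system below $H^{3/4}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pecher proved local well-posedness of the Chern–Simons–Dirac and Chern–Simons–Higgs systems in Lorenz gauge in the Fourier–Lebesgue spaces $\widehat H^{s,r}$, $1<r\le2$, for $s>\frac3{2r}-\frac12$. For the Dirac system we reach the whole scaling-subcritical range $s>\frac2r-1$. For the Higgs system we reach $s>\frac7{4r}-\frac34$, which halves the gap to scaling for every $r$. Both results hold in the Lorenz and the Coulomb gauge.

## 1. Results

On $\mathbb R^{1+2}$, with signature $(+,-,-)$ and $D_\mu=\partial_\mu-iA_\mu$, we consider
$$\partial_\mu A_\nu-\partial_\nu A_\mu=-g\,\epsilon_{\mu\nu\rho}J^\rho,\qquad g\in\mathbb R,$$
coupled to one of
$$\alpha^\mu D_\mu\psi=-im_0\beta\psi,\qquad J^\mu=\psi^\dagger\alpha^\mu\psi,\tag{CSD}$$
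$$D_\mu D^\mu\phi=-\phi V'(|\phi|^2),\qquad J^\mu=\operatorname{Im}(\bar\phi D^\mu\phi).\tag{CSH}$$
Here $\alpha^0=I$, the matrices $\alpha^1,\alpha^2,\beta$ are the Pauli matrices, and $V$ is a real polynomial of degree at most three. These are the systems of [P], with $g=\pm2/\kappa$.

Write $\widehat H^s=\widehat H^{s,r}$ for the space with norm $\|\langle\xi\rangle^s\hat f\|_{L^{r'}}$. The matter field and its space are
$$U=\psi\in\mathcal H^s:=\widehat H^s,\qquad\text{or}\qquad U=(\phi,D_0\phi)\in\mathcal H^s:=\widehat H^{s+1/2}\times\widehat H^{s-1/2}.$$
The scaling-critical exponent is $s_c=\frac2r-1$.

### Previous results

- For $r=2$, Huh and Oh [HO] proved local well-posedness of both systems in Lorenz gauge for $s>\frac14$. Okamoto [Ok] obtained the same range for (CSD). In Coulomb gauge this range is due to [BCM, Ok] for (CSD) and to [Oh] for (CSH).
- Cho and Hong [CH] reached $B^{1/4}_{2,1}$ for (CSD) in Lorenz gauge.
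- For $1<r\le2$, Pecher [P] obtained $s>\frac3{2r}-\frac12$ for both systems in Lorenz gauge.

The overview in [ZZ], from July 2026, still lists $s>\frac14$ as the best Sobolev range for both systems. The preprint [HL] announces an almost optimal result for (CSD) with $r=2$ in Coulomb gauge, by Picard iteration. We do not use it. Remark 3.3 shows that the $X^{s,b}$ trilinear estimate for the unmodified Coulomb nonlinearity is false for $s<\frac1{12}$.

### The new theorem

The constraint $\partial_1a_2-\partial_2a_1=-gJ^0(0)$ determines the divergence-free part of the initial potential $(a_1,a_2)$. The free data in Lorenz gauge are therefore
$$(U_0,a_0,a^{\rm cf})\in\mathcal D^s:=\mathcal H^s\times\widehat H^s\times\widehat H^s,$$
where $a^{\rm cf}$ is the curl-free part. This includes all data allowed in [P]. Put $Y=\{a:\langle\xi\rangle^{-1}\hat a\in L^1\}$.

**Theorem 1.1.** *Let $1<r\le2$ and*
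$$s>\frac2r-1\quad\text{for (CSD)},\qquad\qquad s>\frac7{4r}-\frac34\quad\text{for (CSH)}.$$
*For every $R>0$ there is $T>0$ with the following properties.*

**(a) Coulomb gauge.** *Every $U_0\in\mathcal H^{s+4}$ with $\|U_0\|_{\mathcal H^s}<R$ has a solution $U\in C([0,T];\mathcal H^{s+4})$. The solution map extends to a Lipschitz map from the $R$-ball of $\mathcal H^s$ to $C([0,T];\mathcal H^s)$. The part of $A_\mu$ with $|\xi|\ge1$ lies in $C([0,T];\widehat H^s)$.*

**(b) Lorenz gauge.** *For data in $\mathcal D^{s+4}$ of $\mathcal D^s$-norm less than $R$, the classical solution exists on $[0,T]$, with $U\in C([0,T];\mathcal H^{s+4})$. The map from data to $(U,A)$ extends uniquely to a continuous map from the $R$-ball of $\mathcal D^s$ to $C([0,T];\mathcal H^s\times Y^3)$.*

*This map is Lipschitz if $r<2$. If $r=2$, it is Lipschitz when the part of $a^{\rm cf}$ with $|\xi|\le1$ is held fixed. For (CSH), also $\partial_t\phi\in C([0,T];\widehat H^{s-1/2})$.*

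For $r=2$ the theorem covers $\psi_0\in H^{0+}$ and $\phi(0)\in H^{5/8+}$, in place of $H^{1/4+}$ and $H^{3/4+}$. For (CSD) only the scaling endpoint is missing. We do not claim that the range for (CSH) is optimal.

For rough data, "solution" means the unique limit of classical solutions. In Lorenz gauge, $A$ is the Coulomb potential plus a pure gauge, and we do not claim that the pure gauge stays in $\widehat H^s$. For (CSD) with $r=2$ and $s<\frac14$, the Lorenz flow is known not to be $C^2$ when $A$ is measured in $H^s$ [Ok, CH]. The corresponding statement for $\psi$ in [CH] is formulated for data on which the constraint is not imposed.

### Method

In Coulomb gauge the contributions of $A_0$ and $(A_1,A_2)$ cancel on parallel waves, much as Machedon and Sterbenz [MS] found for Maxwell–Klein–Gordon. This gives the result for (CSH).

For (CSD), two further interactions obstruct the iteration. We remove one by a quadratic gauge transformation, in the spirit of [T2], and the other by charge conservation. The corrected symbol obeys a pointwise inequality (Lemma 3.1), which reduces the estimate to the Cauchy–Schwarz method of [T1].

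As in [P], the cases $1<r<2$ follow by interpolation. Finally we show that the change from Coulomb to Lorenz gauge is bounded on $\mathcal H^s$.

## 2. Preliminaries

### 2.1 Spaces

Let $e(\xi)=\pm|\xi|$ or $\pm\langle\xi\rangle$, and set
$$\|u\|_{X_{s,b}}=\|\langle\xi\rangle^s\langle\tau+e(\xi)\rangle^b\tilde u\|_{L^{r'}}.$$
The choices $|\xi|$ and $\langle\xi\rangle$ give equivalent norms. All estimates hold for all signs. For $1<r\le2$, $\frac1r<b<1$ and $T\le1$ we use the following facts.

- **(X1)** $X_{s,b}\subset C(\mathbb R;\widehat H^s)$.
- **(X2)** Let $(\partial_t+ie(-i\nabla))u=F$ on $[0,T]$ and $b-1\le b'\le0$. Then $u$ has an extension, linear in $(u(0),F)$, with $\|u\|_{X_{s,b}}\lesssim\|u(0)\|_{\widehat H^s}+T^{1+b'-b}\|F\|_{X_{s,b'}}$.
- **(X3)** Multiplication by $1_{[0,T]}$ is uniformly bounded on $X_{s,b-1}$. For any interval $I$, $\|1_IF\|_{X_{s,0}}\lesssim|I|^{1/r}\sup_t\|F(t)\|_{\widehat H^s}$.

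(X1) and (X2) are from [G]. (X3) follows from the boundedness of the Hilbert transform with the $A_{r'}$ weight $\langle\tau\rangle^{(b-1)r'}$, and from the Hausdorff–Young and Minkowski inequalities.

### 2.2 Conventions for multilinear estimates

Every estimate is proved with the symbol replaced by its absolute value. We use three principles.

**(I) Interpolation.** By Hölder's inequality, an estimate valid for $r=1$ and $r=2$ holds in between, with $1/r$ and all weight exponents interpolated linearly. The conditions $s>1$ at $r=1$ and $s>0$ at $r=2$ give $s>\frac2r-1$. With $s>\frac18$ at $r=2$ they give $s>\frac7{4r}-\frac34$.

**(II) Higher regularity.** For fixed $k\ge0$, an estimate persists, uniformly in $\nu\in[0,1]$, if all spatial weights are multiplied by $1+\nu\langle\xi\rangle^k$. Indeed, this factor at the output is bounded by a constant times the product of the factors at the inputs. In particular we may take $s$ close to its threshold.

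**(III) Summation.** Let $\Lambda$ be the second largest input frequency. Let $\Pi\ge\Lambda$ be the product of all input frequencies except the largest. The weights $\langle\xi\rangle^s$ supply a factor $O(\Pi^{-s})$. Every frequency that occurs is $O(\Lambda)$ or comparable to the output frequency. So dyadic blocks can be summed whenever a factor $\Lambda^{-\varepsilon}$ is left over.

For $1\le r\le 2$, $s>s_c$, $a,a'\le1$ and $a+a'\ge0$,
$$\widehat H^{s+a}\cdot\widehat H^{s+a'}\subset\widehat H^{s+a+a'-1}.\tag{2.1}$$
For $r=2$ this is the Sobolev product law. For $r=1$, move the output weight to the larger frequency and use $\langle\xi\rangle^{-s-1}\in L^1$. Then apply (I).

### 2.3 The Coulomb gauge

Put $\zeta^\perp=(-\zeta_2,\zeta_1)$, $\mathbf A=(A_1,A_2)$ and $\mathbf J=(J^1,J^2)$. The Coulomb potentials are
$$\widehat{\mathbf A}=ig\frac{\zeta^\perp}{|\zeta|^2}\widehat{J^0},\qquad \widehat{A_0}=-ig\frac{\zeta^\perp\cdot\widehat{\mathbf J}}{|\zeta|^2}.\tag{2.2}$$
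A regular solution of the matter equation with these potentials solves the full system. Indeed, the matter equation gives $\partial_\mu J^\mu=0$. Hence $\partial_t\mathbf A-\nabla A_0-g\mathbf J^\perp$ has zero divergence and zero curl, and so vanishes.

Let $U\in\mathcal H^s$. By (2.1), the part of $A_\mu$ with $|\zeta|\ge1$ is in $\widehat H^s$. Since $\widehat H^{s+a}\subset H^a$, the function $\hat J$ is locally bounded. So the part of $A_\mu$ with $|\zeta|\le K$ has an integrable, compactly supported Fourier transform. We call such functions *low*. They multiply every $\widehat H^{s'}$. For (CSH), apply this argument first to $J^0$ and $\mathbf A$, then to $\mathbf J$ and $A_0$.

### 2.4 Counting for $r=2$

In a trilinear term the inputs have frequencies $\Xi_k=(\tau_k,\xi_k)$, $k=1,2,3$. The second input is conjugated, and the output frequency is $\Xi_4$. The potential has frequency
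$$Z=(\tau,\zeta)=\Xi_1-\Xi_2=\Xi_4-\Xi_3.$$
Set
$$\lambda=|\zeta|,\quad N_k=\langle\xi_k\rangle,\quad e_k=e(\xi_k),\quad v_k=\xi_k/e_k,\quad\sigma_k=\tau_k+e_k,\quad L_k=\langle\sigma_k\rangle.$$
The index $0$ refers to $Z$, with $e_0=\pm\lambda$. We also write $\lambda,N_k,L_k$ for dyadic sizes, and we assume $\lambda\ge1$. Always $i\in\{1,2\}$ and $j\in\{3,4\}$. A prime denotes the partner: $1'=2$, $2'=1$, $3'=4$, $4'=3$.

Let $\Phi(\zeta)$ be a constant plus a sum of two translates of functions $e$. Almost every level set of $\Phi$ lies in a conic. By the coarea formula, for a disc $Q$ of radius $\ell$ and $G\ge0$,
$$\int_Q|\nabla\Phi|\,G(\Phi)\,d\zeta\lesssim\ell\int_{\Phi(Q)}G.\tag{2.3}$$

On a dyadic block, call $\mathsf w\ge0$ an *$ij$-weight* if $\int\mathsf w\,dZ\lesssim L_iL_j$ for all fixed $\Xi_{i'},\Xi_{j'}$. If $\mathsf w$ is an $ij$-weight and $\mathsf w'$ is an $i'j'$-weight, then Cauchy–Schwarz gives
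$$\int(\mathsf w\mathsf w')^{1/2}\prod_{k=1}^4F_k(\Xi_k)\le\Big(\int\mathsf wF_{i'}^2F_{j'}^2\Big)^{1/2}\Big(\int\mathsf w'F_i^2F_j^2\Big)^{1/2}\lesssim\prod_k L_k^{1/2}\|F_k\|_2.\tag{2.4}$$

With $\Xi_{i'},\Xi_{j'}$ fixed, a combination $\Phi=\pm\sigma_i\pm\sigma_j$ is independent of $\tau$ and has $\nabla\Phi=v_i-v_j$. So for $\mathsf w$ independent of $\tau$,
$$\int\mathsf w\,dZ\lesssim\min(L_i,L_j)\int_{|\Phi|\lesssim\max(L_i,L_j)}\mathsf w\,d\zeta.\tag{2.5}$$
By (2.3),
$$|v_i-v_j|/\ell_{ij}\ \text{ is an $ij$-weight, where }\ \ell_{ij}=\min(\lambda,N_i,N_j).\tag{2.6}$$

Young's inequality, first in the $\tau_k$ and then in the $\xi_k$, gives the crude bound
$$\int\prod_k F_k\lesssim\Lambda^2\prod_k L_k^{1/4}\|F_k\|_2.\tag{2.7}$$
For a bounded symbol, a geometric mean of (2.4) and (2.7) replaces each $L_k^{1/2}$ by $L_k^{1/2-2\delta}$ at the cost of $\Lambda^{16\delta}$. The modulations can then be summed, with inputs in $X_{s,1/2}$ and output in $X_{s,-1/2+\delta}$.

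### 2.5 Counting for $r=1$

Put $q_{12}=\min(N_1,N_2)/\max(N_1,N_2)$, and define $q_{34}$ likewise.

**Lemma 2.1.** (a) *Fix $\zeta$ with $\lambda\ge1$, and dyadic $N_1,N_2$. Under $y=\pm|\xi_1|\pm|\xi_2|$, the image of the measure $d\xi_1/(N_1N_2)$ is supported where $\big||y|-\lambda\big|\lesssim\min(N_1,N_2)$. Its density is*
$$\lesssim q_{12}^{1/2}\lambda^{-1/2}\big||y|-\lambda\big|^{-1/2}.$$

(b) *For $r=1$ and $s,b>1$, the symbol $1_{\lambda\ge1}\lambda^{-1}(q_{12}q_{34})^{-1/2}$ maps $(X_{s,b})^3$ to $X_{s,0}$.*

*Proof.* (a) Use elliptic coordinates $x=|\xi_1|+|\xi_2|$ and $x'=|\xi_1|-|\xi_2|$, as in [FK]. Then
$$d\xi_1\sim\frac{|\xi_1||\xi_2|\,dx\,dx'}{\sqrt{x^2-\lambda^2}\sqrt{\lambda^2-x'^2}}.$$
Here $x\sim\max(N_1,N_2)$, and both $x-\lambda$ and $\lambda-|x'|$ are $O(\min(N_1,N_2))$. Integrating out either variable gives the claim.

(b) By (a), for fixed $Z$,
$$\int\frac{d\Xi_1}{N_1N_2L_1^bL_2^b}\lesssim q_{12}^{1/2}\lambda^{-1/2}\langle|\tau|-\lambda\rangle^{-1/2}.$$
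Now fix $\Xi_4$, integrate in $\tau_3$, and apply (a) to the triangle $\xi_4=\xi_3+\zeta$. This gives
$$\int\frac{d\Xi_3}{\langle|\tau|-\lambda\rangle^{1/2}L_3^b}\lesssim N_3\lambda\Big(\frac{\min(N_3,\lambda)}{\max(N_3,\lambda)N_4}\Big)^{1/2}\log2\Lambda\sim\frac{N_3}{N_4}\lambda^{3/2}q_{34}^{1/2}\log2\Lambda.$$
If $|\xi_4|\le1$, this bound is trivial. Thus each block contributes $O(\Lambda^{1-s}\log2\Lambda)$, and (III) applies. ∎

## 3. The Dirac system in Coulomb gauge

### 3.1 The corrected symbol

After a constant unitary change of basis,
$$\alpha^1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\alpha^2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Take $e=\pm|\xi|$ and write $v_k=(\cos2\gamma_k,\sin2\gamma_k)$. Then $\mathbf u_k=(\cos\gamma_k,\sin\gamma_k)$ satisfies $(\alpha\cdot\xi_k)\mathbf u_k=e_k\mathbf u_k$. We expand spinors in these eigenvectors. Put
$$\theta_{kl}=|\sin(\gamma_k-\gamma_l)|=\tfrac12|v_k-v_l|.$$

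The current has symbol $(c_{12},\mathbf j_{12})$, where
$$c_{12}=\cos(\gamma_1-\gamma_2),\qquad\mathbf j_{12}=\big(\cos(\gamma_1+\gamma_2),\,\sin(\gamma_1+\gamma_2)\big).$$
Write $\zeta=\lambda(\cos\varphi,\sin\varphi)$. The components of $\mathbf j_{12}$ along $\zeta$ and $\zeta^\perp$ are
$$p_{12}=\cos(\gamma_1+\gamma_2-\varphi),\qquad n_{12}=\sin(\gamma_1+\gamma_2-\varphi).$$
Set $z_{12}=\tau c_{12}+\lambda p_{12}$ and $w_{12}=\lambda|n_{12}|$. Thus $iz_{12}$ is the symbol of $\partial_\mu J^\mu$. Define the same quantities for the pair $34$.

From $\zeta=e_1v_1-e_2v_2=e_4v_4-e_3v_3$ we get
$$z_{12}=(\sigma_1-\sigma_2)c_{12},\qquad z_{34}=(\sigma_4-\sigma_3)c_{34},\qquad w_{12}=|e_1+e_2|\,\theta_{12}.\tag{3.1}$$

By (2.2), the term $\alpha^\mu A_\mu\psi$ has symbol $igm$, where
$$\begin{aligned}\lambda m&=c_{12}n_{34}-c_{34}n_{12}\\&=\cos(\gamma_1+\gamma_3-\varphi)\sin(\gamma_4-\gamma_2)+\cos(\gamma_2+\gamma_4-\varphi)\sin(\gamma_3-\gamma_1).\end{aligned}\tag{3.2}$$

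Define
$$\Gamma_{12}=\{e_1e_2>0,\ |\xi_1|,|\xi_2|\ge2\lambda,\ w_{12}\ge1\},\qquad h_{12}=1_{\Gamma_{12}}\frac{c_{12}p_{12}}{\lambda^2n_{12}},\qquad k_{12}=\frac{1_{\Gamma_{12}}}{\lambda w_{12}},$$
and likewise for $34$. Then $|h_{12}|\le k_{12}$, and $\lambda\lesssim\Lambda$ on $\Gamma_{12}\cup\Gamma_{34}$. The corrected symbol is
$$M=m+h_{12}z_{34}-h_{34}z_{12}.$$
The second term will come from a gauge transformation. The third vanishes on conserved currents.

Using $\tau c_{12}=z_{12}-\lambda p_{12}$, $p_{12}^2+n_{12}^2=1$ and $2c_{12}\mathbf j_{12}=v_1+v_2$, we find on $\Gamma_{12}$
$$\begin{aligned}\lambda^2n_{12}(m+h_{12}z_{34})&=p_{12}c_{34}z_{12}+\lambda(c_{12}\,\mathbf j_{12}\cdot\mathbf j_{34}-c_{34})\\&=p_{12}c_{34}z_{12}-\lambda\sum_{i=1,2}\sin(\gamma_i-\gamma_3)\sin(\gamma_i-\gamma_4).\end{aligned}\tag{3.3}$$
Exchanging the two pairs changes the sign of $m$. This gives the corresponding identity for $m-h_{34}z_{12}$ on $\Gamma_{34}$.

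### 3.2 The pointwise inequality

Put $W_k=1+|\xi_k|\theta_{kk'}$ and
$$\mathsf w_{ij}=\frac{\theta_{ij}}\lambda+\Big(\frac{L_i+L_j}\lambda+\theta_{ij}^2\Big)\Big(\frac1{W_i}+\frac1{W_j}\Big).$$
Write $L_{12}=L_1+L_2$ and $L_{34}=L_3+L_4$.

**Lemma 3.1.** *For $\lambda\ge1$, the function $\mathsf w_{ij}/\log2\lambda$ is an $ij$-weight, and*
$$M^2+(k_{12}+k_{34})^2L_{12}L_{34}\lesssim S:=\mathsf w_{13}\mathsf w_{24}+\mathsf w_{14}\mathsf w_{23}.$$

*Proof.* **The weight property.** The term $\theta_{ij}/\lambda$ is covered by (2.6).

Since $|\zeta^\perp\cdot v_{k'}|=|\xi_k^\perp\cdot v_{k'}|$, we have $W_k\gtrsim1+|\zeta^\perp\cdot v_{k'}|$. Hence, for fixed $\xi_{k'}$,
$$\int_{|\zeta|\sim\lambda}\frac{d\zeta}{\lambda W_k}\lesssim\log2\lambda.\tag{3.4}$$
With (2.5), this covers the terms containing $L_i+L_j$.

For $\theta_{ij}^2/W_i$, use polar coordinates $(\varrho,\omega)$ for $\xi_i$. Along each ray $\Phi$ is monotone, with $|\partial_\varrho\Phi|=1-v_i\cdot v_j=2\theta_{ij}^2$. So
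$$\int_{|\Phi|\le L}\theta_{ij}^2\,d\varrho\lesssim L.$$
Let $\varrho_0=|\xi_{i'}|+2\lambda$. Then $\varrho/W_i\le\varrho_0/(1+\varrho_0\theta_{ii'})$, and $\omega$ ranges over an arc of length $O(\lambda/\varrho_0)$. The angular integral is therefore $O(\log2\lambda)$. The term $\theta_{ij}^2/W_j$ is symmetric.

**The inequality.** Let $\Theta=\max_{i,j}\theta_{ij}$. By (3.2), $|m|\le2\Theta/\lambda$.

Call the index $4$ *isolated* if $\theta_{13},\theta_{23}<\Theta/10$, and define isolation of the other indices symmetrically. If $4$ is isolated, then $\theta_{12}<\Theta/5$ and $\theta_{14},\theta_{24}\ge4\Theta/5$. So at most one index is isolated.

On $\Gamma_{12}$ we have $W_1\sim W_2\sim w:=w_{12}$. Therefore
$$(\lambda w)^2S\gtrsim E_{13}E_{24}+E_{14}E_{23}\ge L_{12}L_{34},\qquad E_{ij}:=L_i+L_j+\lambda\theta_{ij}^2+w\theta_{ij}.\tag{3.5}$$
This bounds $k_{12}^2L_{12}L_{34}$, and $k_{34}$ is symmetric. By (3.1)–(3.3), on $\Gamma_{12}$,
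$$\begin{gathered}\lambda w|m|\lesssim w\Theta,\qquad\lambda w|h_{12}z_{34}|\le L_{34},\\ \lambda w|m+h_{12}z_{34}|\le L_{12}+\lambda(\theta_{13}\theta_{14}+\theta_{23}\theta_{24}).\end{gathered}\tag{3.6}$$
We prove four claims.

*(i) If no index is isolated, then $m^2\lesssim S$.*

If both pairings $\{13,24\}$ and $\{14,23\}$ contained an angle below $\Theta/10$, some index would be isolated. So in one pairing both angles are at least $\Theta/10$, and $S\gtrsim\Theta^2/\lambda^2$.

*(ii) If $3$ or $4$ is isolated, then $m^2\lesssim S$ off $\Gamma_{12}$.*

By symmetry, assume that $4$ is isolated and $\theta_{13}\ge\theta_{23}$. Then $\theta_{12}\le2\theta_{13}$ and $\mathsf w_{24}\gtrsim\Theta^2/W_2$. Also
$$\mathsf w_{13}\ge\frac{\theta_{13}}\lambda+\frac1{\lambda W_1}.$$
It suffices to show $\mathsf w_{13}\gtrsim W_2/\lambda^2$.

If $\min(|\xi_1|,|\xi_2|)<2\lambda$, this follows from $W_1\lesssim\lambda$ and $W_2\lesssim1+\lambda\theta_{13}$. Otherwise $\xi_1\cdot\xi_2>0$. Since also $v_1\cdot v_2>0$, we have $e_1e_2>0$. As we are off $\Gamma_{12}$, it follows that $w_{12}<1$. Then $W_1,W_2\le2$, and the bound follows again.

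*(iii) If $3$ or $4$ is isolated, then $(m+h_{12}z_{34})^2\lesssim S$ on $\Gamma_{12}$.*

Normalize as in (ii), and let $x=\lambda w|m+h_{12}z_{34}|$. By (3.6), $x\lesssim L_{12}+\lambda\theta_{13}\Theta$ and $x\lesssim w\Theta+L_{34}$. Hence
$$x^2\lesssim\lambda^2\theta_{13}^2\Theta^2+L_{12}w\Theta+L_{12}L_{34}.$$
This is controlled by (3.5), because $E_{14},E_{24}\gtrsim\lambda\Theta^2+w\Theta$ and $E_{13}+E_{23}\ge L_{12}+\lambda\theta_{13}^2$.

*(iv) If neither $3$ nor $4$ is isolated, then $(h_{12}z_{34})^2\lesssim S$.*

On $\Gamma_{12}$ put $E=L_{12}+\lambda\Theta^2+w\Theta$. By (3.6), $(\lambda wh_{12}z_{34})^2\lesssim L_{34}E$. By hypothesis, $E_{1j}+E_{2j}\gtrsim E$ for $j=3,4$. Hence
$$E_{13}E_{24}+E_{14}E_{23}\gtrsim L_4(E_{13}+E_{23})+L_3(E_{14}+E_{24})\gtrsim L_{34}E.$$

The same claims hold with the two pairs exchanged. If no index is isolated, use (i) and both versions of (iv). If $3$ or $4$ is isolated, use (ii) and (iii) for $m+h_{12}z_{34}$, and the exchanged version of (iv) for $h_{34}z_{12}$. The remaining case is symmetric. ∎

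### 3.3 The trilinear estimate

**Proposition 3.2.** *Let $1<r\le2$ and $s>s_c$. There are $\varepsilon>0$ and $b\in(\frac1r,1)$ such that, for $K\ge1$, the following operators have norm $O(K^{-\varepsilon})$:*

(a) *the symbols $1_{\lambda>K}k_{12}$ and $1_{\lambda>K}k_{34}$, from $(\widehat H^s)^3$ to $\widehat H^s$;*

(b) *the symbol $1_{\lambda>K}M$, from $(X_{s,b})^3$ to $X_{s,b-1}$.*

*Proof.* By (I), the gain in $K$ is needed only at $r=2$.

(a) For $r=2$, Cauchy–Schwarz and (3.4) bound each dyadic piece in $\lambda$ on $L^2$ by $\log2\lambda$. The weights supply $\Lambda^{-s}\lesssim\lambda^{-s}$.

For $r=1$, use $w_{12}\gtrsim1+|\zeta^\perp\cdot v_1|$ on $\Gamma_{12}$ and polar coordinates for $\xi_1$. This gives
$$\int k_{12}(N_1N_2)^{-s}\,d\xi_1\lesssim\lambda^{-2s}\log2\lambda\lesssim\lambda^{-s-1},$$
and (2.1) applies. For $k_{34}$, combine $\int(N_1N_2)^{-s}d\xi_1\lesssim\lambda^{1-s}$ with (3.4) and $N_3\sim N_4$.

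(b) Write $M=M'+M''$, where $M''=1_{|\tau|\ge2\lambda}(h_{12}z_{34}-h_{34}z_{12})$.

**The term $M''$.** On $\Gamma_{12}$ we have $|e_1-e_2|\le\lambda$. So $|\tau|\ge2\lambda$ implies $|z_{34}|\lesssim|\tau|\lesssim L_{12}$. With (3.1) and symmetry,
$$|M''|\lesssim(k_{12}+k_{34})\min(L_{12},L_{34}).\tag{3.7}$$
Say $L_1\ge L_2$. Then
$$\frac{\min(L_{12},L_{34})}{L_1^bL_2^bL_3^bL_4^{1-b}}\lesssim L_2^{-b}L_3^{-b}+L_1^{1-2b}L_2^{-b}L_4^{b-1}.$$
Integrate in the $\tau_k$ against $F_1,F_2,F_3\in L^{r'}_\tau$ and $F_4\in L^r_\tau$. Since $L_k^{-b}F_k\in L^1_\tau$ for $k\le3$, Young's inequality handles the first term.

It also handles the second. For $b=\frac1r+\eta$ with $\eta$ small, we have $L_1^{1-2b}F_1\in L^{p}_\tau$ and $L_4^{b-1}F_4\in L^{q}_\tau$, where
$$\frac1p=\frac1r+\frac{3\eta}2,\qquad\frac1q=1-\frac{3\eta}2.$$
What remains is the spatial estimate (a).

**The term $M'$ for $r=2$.** We have $|M'|\lesssim1$. By Lemma 3.1 and (3.7), also $|M'|^2\lesssim S$.

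If $\lambda\lesssim\Lambda^3$, then (2.4) and (2.7) bound a block by
$$\Lambda^{16\delta}\log(2\Lambda)\prod_k L_k^{1/2-2\delta}\|F_k\|_2.$$
If $\lambda\gg\Lambda^3$, then $M'=m=O(1/\lambda)$, and (2.7) gives $\lambda^{-1/3}\prod_k L_k^{1/4}\|F_k\|_2$. So for $s>0$ and small $\delta$, the symbol $1_{\lambda>K}M'$ maps $(X_{s,1/2})^3$ to $X_{s,-1/2+\delta}$ with norm $O(K^{-\varepsilon})$.

**The term $M'$ for $r=1$.** We show that each of the three terms of $M$ maps $(X_{s,b})^3$ to $X_{s,0}$ for $s,b>1$.

For $m$ this is Lemma 2.1(b). For $h_{34}z_{12}$, the bound $|z_{12}|\le L_{12}$ shows that the $\tau$-integrals are bounded, and (a) applies.

For $h_{12}z_{34}$, put $y=e_1-e_2$. On $\Gamma_{12}$ we have $\lambda^2-y^2=4e_1e_2\theta_{12}^2\sim w_{12}^2\ge1$. By Lemma 2.1(a),
$$\int\frac{k_{12}\,d\Xi_1}{(N_1N_2)^s(L_1L_2)^b}\lesssim\lambda^{-2s}\int_{\lambda-|y|\gtrsim1/\lambda}\frac{\langle\tau+y\rangle^{-b}}{\lambda-|y|}\,dy\lesssim\frac{\lambda^{-2s}\log2\lambda}{L_0}.$$
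Here the sign of $e_0$ is chosen so that $L_0=\langle|\tau|-\lambda\rangle$.

Since $z_{34}=\mathbf u_4\cdot(\tau+\alpha\cdot\zeta)\mathbf u_3$, we have $|z_{34}|\le|\sigma_0|+2\lambda\theta_{03}$. For fixed $\Xi_4$, the function $\Phi=\sigma_0+\sigma_3$ has $|\nabla\Phi|=2\theta_{03}$. With $\ell=\min(\lambda,N_3)$, (2.3) gives
$$\int\Big(1+\frac{\lambda\theta_{03}}{L_0}\Big)\frac{d\Xi_3}{L_3^b}\lesssim\ell^2+\lambda\int\frac{|\nabla\Phi|}{\langle\Phi\rangle}\,d\zeta\lesssim\lambda\ell\log2\lambda.$$
As $N_4/N_3\lesssim\lambda/\ell$, the block contributes $(\lambda\ell)^{1-s}\log^22\lambda$. This is summable.

Interpolation now gives (b) for $M'$ whenever $b-\frac1r>0$ is small enough. ∎

### 3.4 Proof of Theorem 1.1(a) for (CSD)

Let $\psi^C_0\in\widehat H^{s+4}$ with $\|\psi^C_0\|_{\widehat H^s}<R$. The Coulomb nonlinearity is a bounded trilinear map on $\widehat H^{s+4}$. So there is a solution $\psi^C\in C\widehat H^{s+4}\cap C^1\widehat H^{s+3}$, which continues as long as its norm stays bounded.

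Use the weight $\langle\xi\rangle^s(1+\nu\langle\xi\rangle^4)$ in all norms, with $\nu>0$ so small that still $\|\psi_0^C\|<R$. By (II), no constant below depends on $\nu$. Let $C_0\ge1$ be the constant obtained by combining (X1) and (X2).

**The gauge transformation.** Let $\chi[f]$ be the quadratic expression with symbol $g1_{\lambda>K}h_{12}$. It is real valued, because $h_{12}$ is real and symmetric in $1,2$. By Proposition 3.2(a), multiplication by $\chi[f]$ has operator norm $O(K^{-\varepsilon}\|f\|^2)$.

Put $G(f)=e^{-i\chi[f]}f$. For $K=K(R)$ large, $G-\mathrm{id}$ is smooth and $\frac12$-Lipschitz on the ball of radius $10C_0R$. So $G$ has a smooth, 2-Lipschitz inverse on the ball of radius $5C_0R$. The same holds for $\nu=0$, and the two inverses agree.

As long as $\|\psi^C\|<5C_0R$, define $\psi=G^{-1}(\psi^C)\in C\widehat H^{s+4}\cap C^1\widehat H^s$. It has the same current as $\psi^C$, and
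$$\alpha^\mu\partial_\mu\psi=-im_0\beta\psi+i\alpha^\mu\big(A_\mu+\partial_\mu\chi[\psi]\big)\psi=:F,$$
with $A$ given by (2.2).

The function $F$ is bounded in $\widehat H^{s+4}$ on compact time intervals. Indeed $N_1\sim N_2$ on $\Gamma_{12}$, so the differentiated factor in $\partial_\mu\chi$ need only lie in $\widehat H^s$.

**The a priori bound.** The cubic part of $F$ with $\lambda>K$ has symbol $-g(m+h_{12}z_{34})$. The operator with symbol $1_{\lambda>K}h_{34}z_{12}$ is a fixed-time bilinear operator applied to $\partial_\mu J^\mu=0$ and $\psi$, so it vanishes. We may therefore replace the symbol by $-gM$. The rest of $F$ is bounded at each fixed time, with constants depending on $K$.

Set
$$y(t)=\|\psi(0)\|+\|1_{[0,t]}F\|_{X_{s,b-1}}.$$
By (X3), $y$ is continuous. By (X2), $\psi|_{[0,t]}$ has an extension of $X_{s,b}$-norm $O(y(t))$. All the operators involved are local in time, so we may apply Proposition 3.2(b) to this extension. With (X3) we obtain
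$$y\le2R+CK^{-\varepsilon}y^3+C_Kt^{1/r}(y+y^3).$$

Choose $K$ large and then $T$ small, both depending only on $R$. Since $y(0)\le2R$, continuity gives $y\le3R$ up to time $T$. Hence $\|\psi^C(t)\|\le\frac92C_0R<5C_0R$, and the solution exists on all of $[0,T]$.

For two solutions, the same multilinear estimates with $\nu=0$ bound the $X_{s,b}$-norm of the difference of the extensions by the $\widehat H^s$-norm of the difference of the data. Applying $G$ and using density completes the proof. ∎

**Remark 3.3 (the correction is needed).** For $r=2$ and $s<\frac1{12}$, the symbol $m$ does not map $(X_{s,b})^3$ to $X_{s,b-1}$ for any $b$.

To see this, take all signs $+$, $n$ large and $c$ small. Let
$$\xi_1=(n^2+n,n)+O(cn),\qquad\xi_2=(n^2,0)+O(cn),\qquad\xi_3\in[n,n+cn]\times[0,n^{1/2}],$$
and $|\tau_k+\xi_k\cdot(1,0)|\lesssim1$ for all $k$. Then $L_1,L_2,L_3\sim1$ and $L_4\sim n$. By (3.2), $m\sim1/n$ with a fixed sign.

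On the indicator functions of these sets, the form has size $n^{3/4}\prod_k\|F_k\|_2$. Taking $4$ as the output forces $\frac34\le4s+1-b$. By the symmetry of $m$ we may also take $1$ as the output, which forces $\frac34\le2s+b$. Adding the two gives $s\ge\frac1{12}$.

## 4. The Higgs system in Coulomb gauge

With $\pi=D_0\phi$, the equations are (2.2) and
$$\partial_t\phi=\pi+iA_0\phi,\qquad\partial_t\pi=\Delta\phi+iA_0\pi-2i\mathbf A\cdot\nabla\phi-|\mathbf A|^2\phi-\phi V'(|\phi|^2).$$
Here $J^0=\operatorname{Im}(\bar\phi\pi)$ and $\mathbf J=-\operatorname{Im}(\bar\phi\nabla\phi)+\mathbf A|\phi|^2$.

Take $e=\pm\langle\xi\rangle$ and use the unknowns
$$\hat u^\pm=\tfrac12\langle\xi\rangle^{1/2}(\hat\phi+i\hat\pi/e).$$
Then $U\in\mathcal H^s$ corresponds to $u^\pm\in\widehat H^s$.

The quadratic part of $J$ has symbol $-\frac12(N_1N_2)^{-1/2}(e_1+e_2,\ \xi_1+\xi_2)$. The terms linear in $A$ enter the equation for $u^\pm$ with symbol
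$$\pm\tfrac i2(N_3N_4)^{-1/2}\big[(e_3+e_4)\widehat{A_0}+(\xi_3+\xi_4)\cdot\widehat{\mathbf A}\big].$$
So, up to a constant, the cubic gauge term has symbol $\sum_{i,j}m_{ij}$, where
$$m_{ij}=\frac{e_ie_j\,\zeta^\perp\cdot(v_j-v_i)}{\lambda^2(N_1N_2N_3N_4)^{1/2}}.$$

Let $B$ denote any bilinear expression in $u^\pm,\overline{u^\pm}$ with symbol $O(1_{\lambda\ge1}\lambda^{-1}q_{12}^{-1/2})$. Both $\mathbf A$ and $|\phi|^2$ are such an expression plus a low function.

By (2.1), the linear terms, the term $|\phi|^2\phi$, and all terms with a low factor are bounded at each fixed time. Up to complex conjugation and bounded multipliers, the remaining terms are:

1. the cubic terms with symbols $1_{\lambda\ge1}m_{ij}$;
2. $Q\phi$ and $Q\pi$, where $Q=\langle\nabla\rangle^{-1}(B\phi\phi)$;
3. $BB\phi$, in the equation for $\pi$.

**Proposition 4.1.** *The contributions of these terms to the equations for $u^\pm$ map $X_{s,b}$ multilinearly*

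- *into $X_{s,0}$, if $r=1$ and $s,b>1$;*
- *into $X_{s,-1/2+\delta}$ for some $\delta=\delta(s)>0$, if $r=2$, $\frac18<s\le\frac12$ and $b>\frac12$.*

*Moreover $Q\in X_{s+1,0}$ in the first case, and $Q\in X_{1+\delta,0}$ in the second.*

*Proof.* Put $\rho_k=N_{k'}/N_k$. Since $\zeta^\perp\cdot\xi_k=\zeta^\perp\cdot\xi_{k'}$, we have $|\zeta^\perp\cdot v_k|\le\lambda\rho_k$. Hence
$$|m_{ij}|\le\frac{\min(|v_i-v_j|,\ \rho_i+\rho_j)}{\lambda(\rho_i\rho_j)^{1/2}}\lesssim\lambda^{-1}(q_{12}q_{34})^{-1/2}\lesssim1.\tag{4.1}$$

**The case $r=1$.** Lemma 2.1(b) handles $m_{ij}$. It also gives $B\phi\in X_{s+1/2,0}$. Moreover
$$\int|\tilde u^\pm|\,d\tau\lesssim\langle\xi\rangle^{-s},\qquad\int|\tilde B|\,d\tau\lesssim\langle\xi\rangle^{-s},$$
the second by (2.1). Young's inequality in $\tau$ and (2.1) now give, in turn,
$$BB\phi\in X_{s-1/2,0},\qquad Q\in X_{s+1,0},\qquad Q\phi\in X_{s+1/2,0},\qquad Q\pi\in X_{s-1/2,0}.$$

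**The case $r=2$, cubic terms.** We have $\rho_i^{-1}+\rho_j^{-1}\lesssim\lambda/\ell_{i'j'}$. With $\mu=\min(N_{i'},N_{j'})$, (4.1) gives
$$m_{ij}^2\lesssim\frac{|v_i-v_j|}{\lambda\,\ell_{i'j'}}=\frac{\ell_{ij}\mu^{1/2}}\lambda\cdot\frac{|v_i-v_j|}{\ell_{ij}}\cdot\frac{\mu^{-1/2}}{\ell_{i'j'}}.$$

The first factor is $O(N_{\min}^{1/2})$, where $N_{\min}=\min_kN_k$. This is clear if $\mu\sim N_{\min}$. Otherwise $N_{\min}=N_k$ for some $k\in\{i,j\}$, and $\lambda\sim N_{k'}\ge\mu$, which again gives the bound.

The second factor is an $ij$-weight. By (2.6), the third is an $i'j'$-weight on the set where $|v_{i'}-v_{j'}|\ge\mu^{-1/2}$.

On the complement, restrict $v_{i'}$ and $v_{j'}$ to equal or neighbouring squares of side $\mu^{-1/2}$. The frequency of size $\mu$ then lies in a strip of width $O(\mu^{1/2})$. So $\zeta$ lies in a set of area $O(\ell_{i'j'}\mu^{1/2})$, and by (2.5) the third factor is again a weight. The squares are summed by Cauchy–Schwarz.

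Thus the bound (2.4) holds for $m_{ij}$ with an extra factor $N_{\min}^{1/4}\le\Pi^{1/8}$. For $s>\frac18$, (2.7) and (III) finish the estimate.

**The case $r=2$, quintic terms.** Let $u_N$ denote dyadic pieces with nonnegative Fourier transform and unit norm in $X_{0,b}$. Put $\phi_N=N^{-1/2}u_N$. The Strichartz and Bernstein inequalities give
$$\|u_N\|_{L^q_tL^2_x}\lesssim1\ \ (q\ge2),\qquad\|u_N\|_{L^6}\lesssim N^{1/2},\qquad\|u_N\|_{L^4_tL^\infty_x}\lesssim N^{3/4},\qquad\|u_N\|_{L^\infty}\lesssim N.$$

Let $B$ have input frequencies $N\ge N'$. If $N\gg N'$, its Fourier transform is majorized by that of $\phi_N\bar\phi_{N'}$ or its conjugate. If $N\sim N'$, Bernstein's inequality for each dyadic $\lambda$ gives
$$\|B\|_{L^q_tL^2_x}\lesssim\log2N\ \ (q\ge2),\qquad\|B\|_{L^4_tL^\infty_x}\lesssim N^{3/4}\log2N.$$
In that case, for $q=2,4$,
$$\|B\phi_P\|_{L^q_tL^2_x}\lesssim\min(P^{1/4},N^{3/4}P^{-1/2})\log2N\le\min(N,P)^{1/4}\log2N.$$

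In both cases it follows that
$$\|B\phi_P\|_{L^2}\lesssim\min(N',P)^{1/4}\log2N',\qquad\|B\phi_P\phi_{P'}\|_{L^2}\lesssim(NN'PP')^{1/8}\log2N'.\tag{4.2}$$
For the second bound with $N\sim N'$, put the lower-frequency $\phi$ in $L^4_tL^\infty_x$. If $N\gg N'$, the first bound follows from $L^6$. For the second, place the four factors, in order of decreasing frequency, in $L^\infty_tL^2_x$, $L^4_tL^\infty_x$, $L^4_tL^\infty_x$ and $L^\infty$.

For $s>\frac18$, the second bound in (4.2) gives $Q\in L^2_tH^{1+\delta}$. Since $H^{1+\delta}$ multiplies $H^{s\pm1/2}$, this handles $Q\phi$ and $Q\pi$.

Finally, test $BB\phi$ against $\phi^*=\langle\nabla\rangle^{-1/2}u^*$. Consider four numbers: the lower input frequency of each $B$, and the frequencies of $\phi$ and $\phi^*$. Let $\mu_1\le\mu_2$ be the two smallest.

Pair the $B$ whose lower input frequency is smaller with the higher-frequency one of $\phi,\phi^*$, and pair the other two factors. Then (4.2) bounds the integral by
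$$(\mu_1\mu_2)^{1/4}\log^2(2\Lambda)\,\|u^*\|_{X_{0,1/2+\delta}}.$$
All six frequencies are at least $\mu_1$, and at least four of them are at least $\mu_2$. Hence $(\mu_1\mu_2)^2\le\Pi$.

By Bernstein's inequality the integral is also $O(\Lambda^4\|u^*\|_{L^2})$. Interpolating the two bounds gives $\Pi^{1/8}\Lambda^{C\delta}\|u^*\|_{X_{0,1/2-\delta}}$, and (III) applies. ∎

**Proof of Theorem 1.1(a) for (CSH).** Let $s>\frac7{4r}-\frac34$. By (I) and (II), there is $\delta>0$ such that the terms in Proposition 4.1 map $X_{s,b}$ to $X_{s,1/r-1+\delta}$ for every $b>\frac1r$.

Choose $b<\frac1r+\delta$. By (X2) and (X3), the Duhamel map is a contraction for $T=T(R)$. The solution depends in a Lipschitz way on the data, in the norm of $X_{s,b}$. Persistence of $\mathcal H^{s+4}$ on the same interval follows by using the weight in (II) with small $\nu$. ∎

## 5. Passage to the Lorenz gauge

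Let $s'=s$ for (CSD), and let $s'$ take both values $s\pm\frac12$ for (CSH). Let $\mathcal M$ be the space of $\chi$ for which convolution with $|\hat\chi|$ is bounded on $\langle\xi\rangle^{-s'}L^{r'}$, with the operator norm.

This is a Banach algebra of multipliers of $\mathcal H^s$. It contains the low functions and, by (2.1), the space $\widehat H^{s+1}$. Testing on indicator functions of large distant discs gives $\|\hat\chi\|_{L^1}\lesssim\|\chi\|_{\mathcal M}$.

**Lemma 5.1.** *For the regular Coulomb solutions of Theorem 1.1(a), the functions*
$$\int_0^te^{\pm i(t-t')|\nabla|}A_0(t')\,dt'$$
*are bounded in $C([0,T];\mathcal M)$. In that space they depend in a Lipschitz way on $U_0\in\mathcal H^s$.*

*Proof.* The low part of $A_0$, and the terms with a low factor, lie in $\mathcal M$ at each time. The remaining terms $F$ are multilinear in the $X_{s,b}$ extensions constructed above. For (CSD) we use the extension of $\psi$, which has the same current as $\psi^C$ on $[0,T]$.

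The spatial Fourier transform of the contribution of $F$ is bounded by $\int|\tilde F|L_0^{-1}d\tau$. It therefore suffices to estimate this majorant in $\mathcal M$, multilinearly. By (I) and (II), we need only treat $r=2$ with $s\le\frac12$, and $r=1$.

For the quartic term of (CSH), use the bounds on $Q$ in Proposition 4.1. They give the estimate with $L_0^{-1}$ replaced by $L_0^{-3/4}$ at $r=2$, and by $L_0^{-1-\varepsilon}$ at $r=1$. For small $\varepsilon$, interpolation gives the claim.

For the quadratic term, take $e=\pm|\xi|$ in both systems and use the angles of §3.1. By (2.2), its symbol is
$$O\Big(\frac{\theta_{01}+\theta_{02}}\lambda\Big)\ \text{ for (CSD)},\qquad O\Big(q_{12}^{1/2}\,\frac{\theta_{01}+\theta_{02}}\lambda\Big)\ \text{ for (CSH)}.$$
By symmetry we treat only $\theta_{02}$.

**The case $r=2$.** Test the multiplier on $f(\eta)$ and $f'(\eta')$, where $\eta'-\eta=\pm\zeta$ and $|\eta|\le|\eta'|$. Localize to $\min(\langle\eta\rangle,\lambda)\sim\ell$. Write
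$$\frac{\theta_{02}^2}{\lambda^2}=\frac{1+\lambda\theta_{01}}{\lambda^2}\cdot\frac{\theta_{02}^2}{1+\lambda\theta_{01}}.$$
For fixed $\Xi_2$ and $\eta'$, the variable $\zeta$ lies in a disc of radius $O(\ell)$. So (2.3), with $\Phi=\sigma_0-\sigma_1$, gives
$$\int\frac{1+\lambda\theta_{01}}{\lambda^2}\,\frac{dZ}{L_0L_1^{2b}}\lesssim\frac\ell\lambda\log2\lambda.$$
For fixed $\Xi_1$ and $\eta$, use polar coordinates for $\zeta$. The function $\sigma_0+\sigma_2$ is monotone along rays, with derivative of size $2\theta_{02}^2$. Hence
$$\int\frac{\theta_{02}^2}{1+\lambda\theta_{01}}\,\frac{dZ}{L_0L_2^{2b}}\lesssim\log^22\lambda.$$
By Cauchy–Schwarz, the form without spatial weights has norm $O((\ell/\lambda)^{1/2}\log^22\lambda)$.

The weights on $f,f'$ cost $(\lambda/\ell)^{|s'|}$. The inputs supply $\lambda^{-s}$ for (CSD), and $q_{12}^{1/2}(N_1N_2)^{-s}\lesssim\lambda^{-2s}$ for (CSH). In both cases the block is $O(\lambda^{-s}\log^22\lambda)$. This is summable over $\ell\le\lambda$.

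**The case $r=1$.** Put $y=e_1-e_2$. The identity
$$e_0e_2|v_0-v_2|^2=(e_0+e_2)^2-e_1^2$$
gives $\theta_{02}^2\lesssim\langle y-e_0\rangle/(\lambda q_{12})$. The $\tau$-integrals give $\langle y-e_0\rangle^{-1}$. By Lemma 2.1(a), each block of the majorant is at most a constant times
$$\frac{(N_1N_2)^{1-s}}{\lambda^2}\int\frac{dy}{\langle y-e_0\rangle^{1/2}\,\big||y|-\lambda\big|^{1/2}}\lesssim\frac{(N_1N_2)^{1-s}}{\lambda^2}\log\big(2\min(N_1,N_2)\big).$$
The sum over $N_1,N_2$ is $O(\lambda^{-s-1})$. So the majorant lies in $\widehat H^{s+1}\subset\mathcal M$. ∎

**Proof of Theorem 1.1(b).** Choose a real $\chi_0$ with $\nabla\chi_0=a^{\rm cf}$, and split it at frequency one as $\chi_0^{\rm lo}+\chi_0^{\rm hi}$. Then $\chi_0^{\rm hi}\in\widehat H^{s+1}$. If $r<2$, then $\chi_0^{\rm lo}$ is low, because $|\xi|^{-1}\in L^r_{\rm loc}$.

If $r=2$, normalize $\chi_0^{\rm lo}(0)=0$. All its derivatives of positive order are $O(\|a^{\rm cf}\|_2)$. So multiplication by $e^{\pm i\chi_0^{\rm lo}}$ is bounded on every Sobolev space. By density of $C_c^\infty$, it is strongly continuous in $a^{\rm cf}$.

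For regular data, let $(U^C,A^C)$ be the Coulomb solution with data $e^{-i\chi_0}U_0$. These data have $\mathcal H^s$-norm at most $C(R)$. Define
$$\chi(t)=\chi_0+(\cos t|\nabla|-1)\chi_0+\frac{\sin t|\nabla|}{|\nabla|}a_0-\int_0^t\cos\big((t-t')|\nabla|\big)A_0^C(t')\,dt'.$$
Then
$$(\partial_t^2-\Delta)\chi=-\partial_tA_0^C,\qquad\chi(0)=\chi_0,\qquad\partial_t\chi(0)=a_0-A_0^C(0).$$
Therefore
$$U=e^{i\chi}U^C,\qquad A_\mu=A_\mu^C+\partial_\mu\chi$$
is a classical solution in Lorenz gauge with the given data. It is unique by local energy estimates, since the Lorenz system is semilinear hyperbolic. Lemma 5.1 with the weight in (II) gives $U\in C([0,T];\mathcal H^{s+4})$.

By Lemma 5.1, $\chi-\chi_0^{\rm lo}$ is bounded in $C([0,T];\mathcal M)$, and it is Lipschitz in $(U^C(0),a_0,a^{\rm cf})$. The same holds for $\langle\nabla\rangle^{-1}A_\mu$. For $\mu=1,2$ this follows from §2.3. For $\mu=0$ it follows from
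$$A_0=\cos(t|\nabla|)a_0-|\nabla|\sin(t|\nabla|)\chi_0+|\nabla|\int_0^t\sin\big((t-t')|\nabla|\big)A_0^C(t')\,dt'.$$

The exponential is Lipschitz on bounded subsets of a Banach algebra. So part (a) and density give the stated extension of the solution map.

Finally, $\langle\zeta\rangle\le\langle\eta\rangle+\langle\eta+\zeta\rangle$. Hence $\langle\nabla\rangle^{-1}A_0\in\mathcal M$ implies that multiplication by $A_0$ maps $\widehat H^{s+1/2}$ to $\widehat H^{s-1/2}$. Thus $\partial_t\phi=D_0\phi+iA_0\phi$ lies in $C([0,T];\widehat H^{s-1/2})$. ∎
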